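# Equal exponents and unequal amplitudes in the critical region of power-law random matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the size of the critical region of power-law random banded matrices at any fixed bandwidth. When $L\to\infty$ and $\alpha\to1$ with $g=L^{2(1-\alpha)}$ fixed, the box-counting correlation dimension stays strictly between 0 and 1. It vanishes as $g^{1/2+o(1)}$ for small $g$, and its distance from 1 is $g^{-1+o(1)}$ for large $g$. The logarithm of the length up to which wavefunctions are fractal therefore diverges with exponent 1 on both sides of the transition. This corrects the exponent 0.5 reported numerically for the extended phase. The asymmetry lies in the amplitudes, whose ratio approaches 2.

---

Power-law random banded matrices (PRBM) [1] describe a particle on a line whose random hopping amplitudes decay algebraically. They arise in quantum chaos and in problems of interacting particles. They are also a standard testing ground for Anderson transitions, since their critical point is known [2].

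We place the sites on a ring of length $L$, with distance $d(x,y)$. The Hamiltonian $H$ is real and symmetric, with independent centered Gaussian entries of variance
$$S_{xy}=\frac1{1+(d(x,y)/b)^{2\alpha}}.\tag{1}$$
The nonlinear $\sigma$-model for $b\gg1$ [1] and resonance counting for $b\ll1$ [3,4] put the transition at $\alpha=1$. These perturbative treatments suggest $L^{1-\alpha}$ as the scaling variable (see also [5]), but neither is controlled at $b=1$.

Cuevas, Gasparian and Ortuño [6] studied $b=1$ numerically. They computed the correlation dimension $D_2$ with ten boxes, and extrapolated it in $\ln L$ to the size $\xi$ at which it reaches 0 or 1. They reported $\ln\xi\sim|\alpha-1|^{-\nu}$, with $\nu=1$ for $\alpha>1$ and $\nu=0.5$ for $\alpha<1$, in conflict with one-parameter scaling. The same procedure was later applied to unitary ensembles [7].

Earlier rigorous results do not reach this question. The fractional moment method gives localization for $\alpha>1$ at sufficiently weak hopping [8], and a hierarchical analogue of (1) has been treated away from criticality [9]. The closest work we know is that of Fan, Yang and Yin [10]. They prove lower bounds on the localization length, and ergodicity in the delocalized regime, for complex PRBM. Near the transition they require $b\ge L^{\epsilon}$, with $\alpha$ fixed.

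Here we find both exponents for every fixed $b>0$. Let $L$ be a multiple of ten and divide the ring into ten equal boxes $B$; any other fixed number of boxes, at least two, would do. For a normalized eigenvector $\psi_k$ with eigenvalue $\lambda_k$, put $\chi_k=\sum_B(\sum_{x\in B}\psi_k(x)^2)^2$. Fix a bounded open energy interval $I$ and define
$$\langle\chi\rangle=\frac{\mathbb E\sum_{\lambda_k\in I}\chi_k}{\mathbb E\,\#\{\lambda_k\in I\}},\qquad D_2(L,\alpha)=-\log_{10}\langle\chi\rangle .$$

**Theorem.** *Fix $b$, $I$ and $0<\kappa<1/2$. There are $c,C>0$ such that, if $L\to\infty$ and $L^{2(1-\alpha)}\to g\in(0,\infty)$, every limit point $D$ of $D_2(L,\alpha)$ satisfies*
$$\begin{aligned}c\,g^{1/2+\kappa}&\le \frac D{1-D}\le C\,g^{1/2}&&(g\le1),\\ c\,g^{1-\kappa}&\le \frac D{1-D}\le C\,g^{1+\kappa}&&(g\ge1).\end{aligned}\tag{2}$$

The exponents and amplitudes follow in Eq. (25). To prove (2), we first estimate the Green's function at a resolution of $(\ln L)^{20}$ level spacings. We then carry the estimates below one level spacing. Finally we convert them into bounds on the wavefunctions.

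The second step trades absorption for a Cauchy potential, in the spirit of Büttiker's voltage probe [11]. A recent preprint on the planar Anderson model [12] uses this idea, and our Eq. (14) is an infinitesimal form of its single-port comparison. There the Cauchy tails are controlled by rare resonant cells, whereas we average over local directions. We use no result of [12]. The last step uses stochastic characteristics, as in [10,13].

Throughout, $\ell=\ln L$, $z=E+i\eta$, $n=L\eta$, and
$$G=(H-z)^{-1},\qquad P=\operatorname{Im}G=\eta G^*G,\qquad m=L^{-1}\operatorname{Tr}G .$$
We write $G_j=(\lambda_j-z)^{-1}$ and $P_j=\operatorname{Im}G_j$. The operator norm is $\|\cdot\|$, the Hilbert–Schmidt norm is $\|\cdot\|_2$, and $\|X\|_{(p)}=(\mathbb E|X|^p)^{1/p}$. For a fixed integer $q\ge1$, let $f$ be multiplication by $f_x=\sqrt2\cos(2\pi qx/L)$, and let $f_{jk}=\psi_j^Tf\psi_k$.

Constants may depend on $b,I,\kappa$ and on the order of a moment. They depend on $g$ or $q$ only when so marked. Inequalities hold for large $L$, with a threshold that may depend on $g$ and $q$. From (1),
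$$S_{xy}\le C(1+d)^{-1.8},\quad S_{xy}\le C_gd^{-2},\quad \min S_{xy}\asymp\frac g{L^2},\quad \sum_{x,y}S_{xy}(f_x-f_y)^2\le Cgq.\tag{3}$$
All estimates up to Eq. (17) are uniform for bounded $E$. They are also uniform over translation-invariant variance profiles between $S/2$ and $S$, which we call admissible.

We begin with level counting. Graf and Vaghi [14], extending Minami's estimate, showed that $\int\det\operatorname{Im}(\operatorname{diag}v-A)^{-1}d^kv\le\pi^k$ for any $k\times k$ matrix with $\operatorname{Im}A>0$. Our diagonal entries have densities at most 1. The Schur complement formula therefore gives, for every set of sites $B$,
$$\mathbb E\det P_{BB}\le\pi^{|B|},\qquad \mathbb E\,2^{\eta\operatorname{Tr}P_{BB}}\le\mathbb E\det(1+\eta P_{BB})\le e^{\pi\eta|B|}.\tag{4}$$
These bounds hold for all $E$ and any fixed off-diagonal entries. The first also allows site-dependent absorption. In particular $\|\operatorname{Tr}P_{BB}\|_{(p)}\le C(|B|+1/\eta)$, and an interval of length $\eta$ contains on average at most $Cn^2$ pairs of levels. We also have
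$$|G(E+i\eta)|\le4\sum_{j\ge0}P(E+i2^j\eta).\tag{5}$$
For $n\ge1$ this gives $\mathbb E|G|_{xx}\le C\ell$ and $\|\operatorname{Tr}|G|\|_{(p)}\le CL\ell$.

We also need to know that $G$ is rarely small on a whole arc $\Lambda$ of $k$ sites. For $0<\eta\le1$,
$$\mathbb P(\|G_{\Lambda\Lambda}\|\le\rho^{-2})\le C_k\rho^{-k}.\tag{6}$$
To prove this, let $H'$ be the restriction of $H$ to $\Lambda^c$. Put $w_y=d(y,\Lambda)^{-0.7}$, $Q=w(H'-z)^{-1}w$ and $\Xi=w^{-1}H_{\Lambda^c\Lambda}$. Then $G_{\Lambda\Lambda}^{-1}=H_{\Lambda\Lambda}-z-\Xi^TQ\Xi$.

The matrix $Q_u=(Q^{-1}-i/u)^{-1}=w(H'-z-iw^2/u)^{-1}w$ satisfies $\operatorname{Im}Q_u\ge Q_u^*Q_u/u$. If the $j$-th singular value $\sigma_j$ of $Q$ is at least $u$, then $Q_u$ has $j$ singular values at least $u/2$. Hence $\operatorname{Im}Q_u$ has $j$ eigenvalues at least $u/4$. Summing its principal minors of order $j$ and using (4), we get
$$\mathbb P(\sigma_j\ge u)\le\frac{(4\pi\sum_yw_y^2)^j}{u^jj!}\le\Big(\frac C{ju}\Big)^j .$$
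So $\sigma_j\le\rho/j$ for all $j\ge k$, except with probability $C_k\rho^{-k}$.

On this event, split off the $k-1$ largest singular values, $Q=Q_1+Q_2$. Each column of $\Xi$ is Gaussian and independent of $Q$, and its $j$-th largest variance is at most $Cj^{-0.4}$. By Minkowski's and Ky Fan's inequalities, each entry of $\Xi^TQ_2\Xi$ has conditional $L^k$ norm at most $C_k\rho\sum_jj^{-1.4}$. Thus $\|H_{\Lambda\Lambda}-z-\Xi^TQ_2\Xi\|<\rho^2$, except with probability $C_k\rho^{-k}$. Applying $G_{\Lambda\Lambda}^{-1}$ to a null vector of $\Xi^TQ_1\Xi$ proves (6).

For $k=1$, write $G_{xx}=1/(H_{xx}-\Sigma)$ with $\Sigma$ independent of $H_{xx}$. By (6), $|\Sigma|\le C$ with probability at least $1/2$. Integration over $H_{xx}$ gives
$$c\le\mathbb EP_{xx}\le\pi,\qquad|\mathbb EG_{xx}|\le C\qquad(0<\eta\le1).\tag{7}$$
The mean density of states per site thus lies between two positive constants.

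We turn to the Green's function at coarse resolution. Transport is measured by
$$T=\eta^2\|[G,f]\|_2^2=\eta^2\sum_{j,k}f_{jk}^2|G_j-G_k|^2=\operatorname{Tr}(J^TPJP),\qquad J=[H,f].\tag{8}$$
Note that $T\le8\eta\operatorname{Tr}P$. Choose a power of two $R\asymp L\ell^{-12}$. Put $\eta_r=\ell^8/r$ and $\eta_*=\eta_R\asymp\ell^{20}/L$. We claim that
$$\mathbb ET\le Cgq\qquad\text{at }\eta=\eta_* .\tag{9}$$

For dyadic $r\le R$, let $H_r$ retain the entries of $H$ with $d<r$. Let $J_r$ retain those of $J$ with $r\le d<2r$, and put $A_r=|H_r-E-i\eta_r|^{-1}$. Events of probability $O(1/L)$ contribute $o(1)$ to $\mathbb ET$. We may therefore assume that $\|H_r\|\le L$ and, by (4) and (5), that the trace of $A_r$ over any arc of $r$ sites is at most $C\ell r$.

Given $H_r$, the matrix $K=A_r^{1/2}(H-H_r)A_r^{1/2}$ is Gaussian, with
$$\|\mathbb EK^2\|\le2\|A_r\|\max_x\sum_{y:\,d\ge r}S_{xy}(A_r)_{yy}\le C_g\ell^{-7}.$$
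A centered Gaussian $L\times L$ matrix with $\|\mathbb EKK^T\|,\|\mathbb EK^TK\|\le v$ obeys $\mathbb P(\|K\|\ge u)\le2Le^{-u^2/2v}$ [15]. So we may also assume, with $\delta=C_g\ell^{-3}$, that
$$\|K\|\le\delta,\qquad\|A_r^{1/2}J_rA_r^{1/2}\|\le Cq\delta r/L .$$
For $\eta'\ge\eta_r$, let $A=|H_r-E-i\eta'|^{-1}\le A_r$. Then
$$G(E+i\eta')=A^{1/2}(\mathcal U+K')^{-1}A^{1/2},\tag{10}$$
with $\mathcal U$ unitary and $\|K'\|\le\delta$. Hence $P(E+i\eta')\le2A$, and (5) gives $|G(E+i\eta_r)|\le C\ell A_r$.

At $\eta_*$ it follows that $|G|\le C\ell(\eta_r/\eta_*)A_r$. Therefore $\||G|^{1/2}J_r|G|^{1/2}\|\le C_{g,q}\ell^{-14}$. For $J_<=\sum_{r<R}J_r$ we obtain $\eta_*^2\|GJ_<G\|_2^2\le C_{g,q}\ell^{-26}\eta_*\operatorname{Tr}P$, whose mean tends to zero.

The remaining current $J_>=J-J_<$ is independent of $H_R$. For a fixed real symmetric $Q$,
$$\mathbb E\operatorname{Tr}(J_>^TQJ_>Q)=\sum_{d(x,y)\ge R}S_{xy}(f_x-f_y)^2(Q_{xx}Q_{yy}-Q_{xy}^2).$$
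By (10), $P\le P^R+2\delta A_R$, where $P^R=\operatorname{Im}(H_R-z)^{-1}\le A_R$. The term with $Q=P^R$ contributes at most $Cgq$, by (3) and (4). The other terms contribute at most $C_{g,q}\delta L^{-2}\mathbb E(\operatorname{Tr}A_R)^2=O(1/\ell)$. This proves (9).

Spatial averages of $G$ are deterministic at the same resolution. Let $X=L^{-1}\operatorname{Tr}uG$, with $u$ real and diagonal and $\|u\|\le2$. Then
$$\|X-\mathbb EX\|_{(p)}\to0\qquad\text{at }\eta=\eta_* .\tag{11}$$
To see this, take any real $E$ and $\eta_*/2\le\eta\le2L$. Cut the ring into $N=\lceil n^{1/10}\rceil$ nearly equal arcs. Write $H=H^0+W$, where $W$ couples different arcs, and put $A=|G^0|$ and $K=A^{1/2}WA^{1/2}$. Let $d_x$ be the distance from $x$ to the complement of its arc. The entries of $W$ have variance at most $C_g/(d_xd_y)$, so
$$\mathbb E\|K\|_2\le C_g\,\mathbb E\sum_xA_{xx}/d_x\le C_gN\ell^2\le C_gn^{1/5}.$$

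Split $K$ spectrally at modulus $1/2$. By the representation (10), the small part changes $\eta G^0$ by at most $2\|K\|_2$ in Hilbert–Schmidt norm. The large part has rank at most $4\|K\|_2^2$. Hence $\eta\|G-G^0\|_2\le6\|K\|_2$. Since $P=\eta G^*G$ and $\mathbb E\|\eta G\|_2^2\le\pi n$, we get $\mathbb E|\operatorname{Im}(X-X^0)|^{1/2}\le C_gn^{-3/20}$.

The arcs are independent, so (4) gives $\operatorname{Var}\operatorname{Im}X^0\le C/N$. All moments of $\operatorname{Im}X$ are bounded. Hölder's inequality then yields $\|\operatorname{Im}(X-\mathbb EX)\|_{(p)}\le C_gn^{-c}$. The derivative of the analytic function $X-\mathbb EX$ is at most $C/\eta$ times the mean modulus of its imaginary part on a circle of radius $\eta/2$. Integrating from $\eta=L$, where $|X|\le2/L$, down to $\eta_*$ proves (11).

We now lower $\eta$. Partition the ring into arcs $\Lambda$ of bounded length. For each arc let $\phi$ be a uniformly random real unit vector supported on it, so that $\sum_\Lambda|\Lambda|\,\mathbb E_\phi\phi\phi^T=1$. Given $\phi$, Gaussian projection gives $H=H^\perp+v\phi\phi^T$. Here $v$ is a linear function of $H_{\Lambda\Lambda}$, independent of $H^\perp$. Its density $\gamma$ is a centered Gaussian of variance $\asymp1$.

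Replace $v$ by $v-i\omega$, with $\omega\ge0$. Let $G^\infty$ be the resolvent of $H$ compressed to the orthogonal complement of $\phi$, and let $a=\phi-G^\infty H^\perp\phi$. The Schur formula and the Ward identity give
$$G=G^\infty+\beta aa^T,\quad G\phi=\beta a,\quad\beta=\frac1{v-i\omega-\Sigma},\quad\Gamma:=\operatorname{Im}\Sigma=\eta\|a\|^2,\quad\eta\overline{G^\infty}a=\operatorname{Im}a .$$
The quantities $G^\infty$, $a$ and $\Sigma$ do not depend on $v$ or $\omega$.

Let $|\partial_v|=(-\partial_v^2)^{1/2}$ and $\mathcal L=\partial_\omega+|\partial_v|$, evaluated at $\omega=0$. The operator $\mathcal L$ annihilates powers of $\beta$ and powers of $\bar\beta$, since these are bounded harmonic functions of $(v,\omega)$. From $|\beta|^2=\operatorname{Im}\beta/(\Gamma+\omega)$ we get $\mathcal L|\beta|^2=-|\beta|^2/\Gamma$.

Each observable $\Psi$ below is a smooth function of the matrix $H-z$, and a polynomial in $\beta,\bar\beta$. The symmetry of $|\partial_v|$ gives
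$$\frac{d\,\mathbb E\Psi}{d\eta}=\sum_\Lambda|\Lambda|\,\mathbb E\int\big(\gamma\,\mathcal L\Psi-\Psi\,|\partial_v|\gamma\big)\,dv .\tag{12}$$

The function $|\partial_v|\gamma$ is even and has zero integral, and its $j$-th derivative is $O((1+|v|)^{-2-j})$. Put $M=\ell^{1/4}$. Cutting off smoothly at $|v|\asymp M$ and correcting by a multiple of the cutoff, we write $|\partial_v|\gamma=h_1+h_2$. Both parts are even with zero integral. The first is bounded and supported in $[-2M,2M]$, and the second obeys $|h_2^{(j)}|\le C(M+|v|)^{-2-j}$.

The $h_1$ terms in (12) add up to $\mathbb E[\Psi\sum_\Lambda Z_\Lambda]$, with $Z_\Lambda=|\Lambda|\,\mathbb E_\phi(h_1/\gamma)(v)$. These variables are independent, centered, and bounded by $e^{CM^2}=L^{o(1)}$. Our observables satisfy $\|\Psi\|_{(2)}\le\ell^C$. The $h_1$ terms are thus at most $L^{1/2+o(1)}$, which is negligible after integration over $\eta\le\eta_*$. We omit them below.

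For the other part we have $\int|h_2|\le C/M$ and
$$\Big|\int\frac{h_2(v)\,dv}{v-\Sigma}\Big|\le\frac C{(M+|\Sigma|)^2}.\tag{13}$$
Indeed, rescale to $M=1$. For $|\Sigma|\le1$ the bound follows from smoothness. For $|\Sigma|>1$ the integral equals $\Sigma^{-1}\int v^2h_2(v)(v^2-\Sigma^2)^{-1}dv$, and the substitution $v\to|\Sigma|v$ gives (13).

Our first application of (12) is to $T$. Take arcs with $400\le|\Lambda|<800$, and replace $f$ by its average on each arc. This changes $T^{1/2}$ by at most $C_qL^{-1}(\eta\operatorname{Tr}P)^{1/2}$, which is negligible. For a general absorption matrix $h$, extend $T$ as $\operatorname{Tr}(h[G,f]^*h[G,f])$. When $h=\eta+\omega\phi\phi^T$, this equals $\eta^2\|[G,f]\|_2^2+2\eta\omega\|[G,f]\phi\|^2$.

Subtract a constant so that $f=0$ on $\Lambda$, and put $\mathcal A=\eta\|fa\|^2$. Then $[G,f]\phi=-\beta fa$, and expansion gives
$$T=\eta^2\|[G^\infty,f]\|_2^2+\operatorname{Re}(\mathcal B\beta)+2\mathcal A\operatorname{Im}\beta-2\eta^2(a^*fa)^2|\beta|^2.\tag{14}$$
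Here $\mathcal B=-4\eta^2(fa)^T[\overline{G^\infty},f]a$. The relations $\|G^\infty\|\le1/\eta$ and $\eta\overline{G^\infty}a=\operatorname{Im}a$ give $|\mathcal B|\le8\mathcal A$. Also $\eta^2(a^*fa)^2\le\Gamma\mathcal A$.

The sign of the last term in (14) shows that $\mathcal LT\ge0$. By (13), $|\int Th_2\,dv|\le C\mathcal A/(M+|\Sigma|)^2$. This bound is independent of $v$, and $|v|\le1$ has probability at least $c$. On that event, at $\omega=0$,
$$\frac{\mathcal A}{(M+|\Sigma|)^2}\le\frac{4\eta\|[G,f]1_\Lambda\|_2^2}{(1+M|\phi^TG\phi|)^2}.$$

The Carbery–Wright inequality [16] states that a real quadratic polynomial $p$ of Gaussian variables satisfies $\mathbb P(|p|\le\epsilon\|p\|_{(2)})\le C\epsilon^{1/2}$. The direction of a standard Gaussian vector is independent of its length. Applying the inequality to the real or imaginary part of $G_{\Lambda\Lambda}$ therefore gives $\mathbb P_\phi(|\phi^TG\phi|\le\epsilon\|G_{\Lambda\Lambda}\|)\le C\epsilon^{1/2}$.

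If $\|G_{\Lambda\Lambda}\|>M^{-1/2}$, averaging over $\phi$ thus gains a factor $CM^{-1/4}$. By (6), the opposite event has probability at most $CM^{-100}$. On it the numerator is at most $C\operatorname{Tr}P_{\Lambda\Lambda}\le C$. Summing over the arcs, we obtain
$$\frac{d\,\mathbb ET}{d\eta}\ge-C\ell^{-1/16}\,\frac{\mathbb ET}\eta-CL\ell^{-25}.$$
For $\eta\ge1/(L\ell)$ we have $\ln(\eta_*/\eta)=O(\ln\ell)$. Gronwall's inequality and (9) give
$$\mathbb ET\le Cgq\qquad\text{for }\ 1/(L\ell)\le\eta\le\eta_* .\tag{15}$$

The other two applications use arcs of one site. Let $X_*=\mathbb EX(E+i\eta_*)$, and take $\Psi=|X-X_*|^p$ with $p$ even. Write $\mu_p=\mathbb E\Psi$. The variable $X$ is affine in $\beta$, with coefficient at most $2\Gamma/n$. In particular it varies by at most $4/n$ with $v$. For $i,j\ge1$, scaling gives $\int|\mathcal L\beta^i\bar\beta^j|\,dv=C_{ij}\Gamma^{-i-j}$. So for $n\ge1$, Eq. (12) yields
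$$\Big|\frac{d\mu_p}{dn}\Big|\le\frac C{n^2}\big(\mu_{p-2}+n^{2-p}\big)+\frac{C(1+\mu_p)}{Mn}.$$
Since $(\ln\ell)/M\to0$, induction on $p$ with the initial condition (11) gives $\mu_p\le Cn^{-p/2}+o(1)$. Thus, for $n\ge1$ in any range independent of $L$,
$$\|X-\mathbb EX\|_{(p)}\le Cn^{-1/2}.\tag{16}$$

Next take $q=1$ and $\Psi=L^{-2}\sum_{x,y}(f_x-f_y)^2P_{xx}P_{yy}$. At $\eta_*$, Eqs. (7) and (11) give $\mathbb E\Psi=2(\mathbb E\operatorname{Im}m)^2+o(1)\ge c$. The coefficient of $|\beta|^2$ in $\Psi$ has modulus at most $\Gamma\mathcal A/n^2$. The sum of $\mathcal A|\beta|^2$ over all sites is $T/\eta$. Hence
$$\Big|\frac{d\,\mathbb E\Psi}{dn}\Big|\le\frac{\mathbb ET}{n^3}+\frac{C(1+1/n)}{Mn}.$$
By (15), $\mathbb E\Psi\ge c-Cg/n^2-o(1)$ at fixed $n$. We also have $\sum(f_x-f_y)^2P_{xy}^2\le T/\eta^2$. For a large enough constant $C_0$, it follows that
$$\mathbb E\sum_{x,y}(f_x-f_y)^2(P_{xx}P_{yy}-P_{xy}^2)\ge cL^2\qquad\text{at }n=C_0\sqrt g .\tag{17}$$

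We can now study the wavefunctions. Define $\Phi_q=\langle|\sum_xe^{2\pi iqx/L}\psi_k(x)^2|^2\rangle\in[0,1]$. Translation invariance gives
$$\Phi_q=\langle f_{kk}^2\rangle,\qquad1-\Phi_q=\Big\langle\sum_{j\ne k}f_{jk}^2\Big\rangle,\qquad\langle\chi\rangle=\sum_{-L/2<q\le L/2}W_q\Phi_q .$$
The weight $W_q$ is ten times the squared modulus of the Fourier coefficient of a box. Thus $\sum W_q=1$, $W_0=1/10$, $W_1\ge c$ and $W_q\le C/q^2$. Since $\langle\chi\rangle\in[1/10,1]$,
$$D_2\asymp\sum_{q\ne0}W_q(1-\Phi_q),\qquad1-D_2\asymp\sum_{q\ne0}W_q\Phi_q .\tag{18}$$
The same relations hold if one averages $\ln\chi_k$ instead of $\chi_k$. We need upper and lower bounds on both sums.

The upper bound on $1-\Phi_q$ is now short. If $|\lambda_j-\lambda_k|\ge\eta$ and $|E-\lambda_k|\le\eta$, then $\eta^2|G_j-G_k|^2\ge c$. Integrating (15) over a neighborhood of $I$ shows that such pairs contribute at most $Cgq/n$ to $1-\Phi_q$. By (4), closer pairs contribute at most $Cn$. Taking $n=\sqrt{gq}$, we obtain
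$$1-\Phi_q\le C\sqrt{gq}.\tag{19}$$

For the other three bounds we use the mean-field component of $H$. Let $t=\frac14L\min S_{xy}\asymp g/L$. We realize $H$ as the value at time $s=t$ of a Brownian motion whose entries gain variance $(1+\delta_{xy})\,ds/L$. The profile at every time $0\le s\le t$ is admissible. The Itô rule is $dH\,A\,dH=(A^T+\operatorname{Tr}A)\,ds/L$. At fixed $z$ it gives
$$dG=-G\,dH\,G+(mG^2+G^3/L)\,ds.\tag{20}$$

Consider first $g\ge g_1$, where $g_1$ is a large constant. Put $F=\operatorname{Tr}fG$, and let primes denote $z$ derivatives. Define
$$Y=\operatorname{Tr}(PfPf)=\sum_{j,k}f_{jk}^2P_jP_k,\qquad U=Y+|F|^2,\qquad U^+=U+\eta^2|F'|^2+\eta^4|F''|^2 .$$
Cauchy's formula bounds $\mathbb EU^+(z)$ by $C\sup\mathbb EU$ over the disk of radius $\eta/2$ about $z$. Since $\mathbb EF=0$, Eqs. (4) and (16) give $\|U^+\|_{(p)}\le CL/\eta$ for $2\le n\le Cg$.

Let $z$ move along the characteristic $dz/ds=-\mathbb Em$. By (7), $\eta$ decreases at a rate $\asymp1$, so $\eta+s$ is constant up to bounded factors. The energy moves by $O(t)$. In (20), $m$ is now replaced by $m-\mathbb Em$.

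Put $e=|m-\mathbb Em|+1/n$. The drift of $P$ is a function of $H$ bounded in modulus by $eP/\eta$. The Itô terms of $Y$ have the form $[(\operatorname{Tr}A)^2+\operatorname{Tr}A^2]/L$, where $A$ is $f$ multiplied on each side by $G$ or $\bar G$. Here $\|A\|_2^2=Y/\eta^2$, and $\operatorname{Tr}A$ is $F'$, $\overline{F'}$ or $\eta^{-1}\operatorname{Im}F$. The drift of $F$ is $(m-\mathbb Em)F'+F''/2L$, and its quadratic variation has rate $2Y/(L\eta^2)$. Therefore, for any $p$,
$$\Big|\frac{d\,\mathbb EY}{ds}\Big|+\Big|\frac{d\,\mathbb E|F|^2}{ds}\Big|\le\frac C\eta\,\mathbb E[eU^+]\le\frac C\eta\Big(n^{-1/3}\,\mathbb EU^++n^{-p}\frac L\eta\Big).\tag{21}$$
In the last step we split according to whether $e\le2n^{-1/3}$, and used (16).

Take fixed, strictly shrinking neighborhoods $I_j$ of $\bar I$. Let $\Theta_j$ be the supremum of $(\eta+s)\,\mathbb EU/L$ over $s\le t$, $E\in I_j$ and $2^jg^\kappa\le n\le Lt$. We have $\Theta_0\le Cg$. The same ratio is at most $C$ when $s=0$, and also when $t\le\eta\le Ct$.

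Integrating (21) along characteristics, with $p>1+1/\kappa$, gives $\Theta_{j+1}\le C+Cg^{-\kappa/3}\Theta_j$. After $\lceil3/\kappa\rceil$ steps, $\Theta_j\le C$. Hence
$$\mathbb EU^+\le\frac{CL}{\eta+s}\qquad\text{for }\ C_1g^\kappa\le n\le Cg,\tag{22}$$
with $C_1$ a constant. Now $Y\ge\sum_kf_{kk}^2P_k^2$, and $\int P_k^2\,dE\ge c/\eta$ over $|E-\lambda_k|\le\eta$. Taking $s=t$ and $n=C_1g^\kappa$, we find
$$\Phi_q\le Cg^{-1+\kappa}\qquad(g\ge g_1).\tag{23}$$

For the two lower bounds take $q=1$. Choose $g_0\le1$ so that (19) gives $\Phi_1\ge1/2$ for $g\le g_0$. We claim that
$$\Phi_1\ge cg^{-1-3\kappa}\quad(g\ge g_0),\qquad1-\Phi_1\ge cg^{1/2+\kappa}\quad(g\le g_1).\tag{24}$$
Fix a smooth nonzero function $0\le\theta\le1$ with compact support in $I$. It satisfies $\int\theta P_k\,dE\le\pi1_I(\lambda_k)+C\eta$.

For the first claim, observe that $\eta^2Y=\|\eta^2GfG\|_2^2\ge\frac12\|f\eta^2G^2\|_2^2-T$. By (7) and (15), the mean of the right side is at least $cn-Cg$. So there is a constant $C_2\ge2$ such that $\mathbb EY\ge cL/\eta$ at all times, for fixed $n\ge C_2g$. Changing $\eta$ by a bounded factor changes $Y$ by a bounded factor. Hence $\mathbb EY\ge cL^2/g$ whenever $\eta\asymp t$.

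For $g\ge g_1$, take $n=C_1g^\kappa$ and $s\in[t/2,t]$. The characteristic ending there starts at a height $\asymp t$. By (21) and (22), $\mathbb EY$ changes along it by at most $Cn^{-1/3}L^2/g$. The lower bound survives if $g_1$ is large. For $g_0\le g\le g_1$, take instead $n=C_2g_1$.

In both cases we have, at fixed $\eta$ and throughout a time interval of length $\asymp\eta$ ending at $t$,
$$\mathbb EY\ge cL^2/g,\qquad\mathbb E[(1+|m|^2)U^+]\le CL^2/g .$$
The factor $|m|^2$ is handled by the same splitting as in (21).

Put $Z=gL^{-2}\int\theta\,\mathbb E(\operatorname{Im}F)^2dE$. The quadratic variation of $\operatorname{Im}F$ has rate
$$\frac2L\|\operatorname{Im}(GfG)\|_2^2=\frac Y{L\eta^2}-\frac1L\operatorname{Re}\sum_{j,k}f_{jk}^2G_j^2G_k^2 .$$
The integral $\int\theta G_j^2G_k^2\,dE$ is a third divided difference of the Stieltjes transform of $\theta$, so it is bounded. Since $\sum f_{jk}^2=L$, the last term is negligible. Applying the Cauchy–Schwarz inequality to the drift in (20) gives
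$$\eta\,\frac{dZ}{ds}\ge\frac cn-C\sqrt Z .$$
It follows that $Z(t)\ge cn^{-2}$.

On the other hand, $(\operatorname{Im}F)^2\le L\operatorname{Im}m\sum_kf_{kk}^2P_k$. By (4), the event $\operatorname{Im}m>C'n$ contributes at most $C_pg(C'n)^{-p}$ to $Z$. This is less than half the lower bound when $p$ and $C'$ are large. The complementary event contributes at most $Cgn(\Phi_1+\eta)$. Thus $\Phi_1\ge c/(gn^3)$, which is the first claim in (24).

For the second claim, take $n=C_0\sqrt g$ and apply (20) to $\eta[G,f]$. The noise is the sum of $-\eta G[dH,f]G$ and two terms containing $[G,f]$. By (17), the first has mean quadratic variation at rate at least $cL$. The other two have rate at most $CT\operatorname{Im}m/\eta$. The drift has Hilbert–Schmidt norm at most $C(|m|+1/n)T^{1/2}/\eta$. Hence
$$\frac{d\,\mathbb ET}{ds}\ge cL-\frac{CL}g\,\mathbb E[T(1+n|m|)] .$$

For $g\le g_1$, all moments of $T$ and $n|m|$ are bounded. This follows from (4), (7) and (16), together with the inequality $n|m(E+i\eta)|\le2|m(E+i/L)|$ for $n<1$. The last expectation is therefore at most $\rho\,\mathbb ET+C_p\rho^{-p}$ for any $\rho>0$. Choose $p\ge1/\kappa$ and $\rho=C'g^{-\kappa}$ with $C'$ large. Then
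$$\frac{d\,\mathbb ET}{ds}\ge\frac c2L-CLg^{-1-\kappa}\,\mathbb ET .$$
At $s=t\asymp g/L$ this gives $\mathbb ET\ge cg^{1+\kappa}$. From (8), $\int\theta\,\mathbb ET\,dE\le Cn(1-\Phi_1+\eta)$. The second claim in (24) follows.

We insert (19), (23) and (24) into (18). The bound $W_q\le C/q^2$ allows the limit $L\to\infty$ to be taken term by term. After renaming $\kappa$, this proves the theorem. ∎

It remains to extract the characteristic length. In a finite system $D_2$ never equals 0 or 1, so we replace the extrapolation of [6] by a tolerance $\varepsilon$. For $\alpha<1$, let $\xi_\varepsilon(\alpha)$ be the smallest size with $D_2\ge1-\varepsilon$. For $\alpha>1$, let it be the smallest size with $D_2\le\varepsilon$.

**Corollary.** *For every sufficiently small $\varepsilon$, and $\alpha$ close enough to 1 depending on $\varepsilon$,*
$$\begin{aligned}\frac{\ln(1/\varepsilon)-C}{2+2\kappa}&\le(1-\alpha)\ln\xi_\varepsilon\le\frac{\ln(1/\varepsilon)+C}{2-2\kappa}&&(\alpha<1),\\ \frac{\ln(1/\varepsilon)-C}{1+2\kappa}&\le(\alpha-1)\ln\xi_\varepsilon\le\ln(1/\varepsilon)+C&&(\alpha>1).\end{aligned}\tag{25}$$
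*The constant $C$ does not depend on $\varepsilon$.*

For the upper bounds, take $g=(C/\varepsilon)^{1/(1-\kappa)}$ when $\alpha<1$, and $g=(\varepsilon/C)^2$ when $\alpha>1$. Let $L$ be the multiple of ten nearest to $g^{1/(2-2\alpha)}$. By (2), the threshold is passed at this size once $\alpha$ is close to 1.

For the lower bounds, note that at fixed $L$ the matrix $H$ has a positive density that depends continuously on $\alpha$. So $D_2$ is continuous in $\alpha$ and lies in $(0,1)$. Together with (2) at $g=1$, this keeps $D_2(L,1)$ away from 0 and 1 uniformly in $L$. For small $\varepsilon$ it follows that $\xi_\varepsilon\to\infty$ as $\alpha\to1$.

By the upper bounds, every limit point $g$ of $\xi_\varepsilon^{2(1-\alpha)}$ lies in $(0,\infty)$. Applying (2) with $L=\xi_\varepsilon$ gives $Cg^{1+\kappa}\ge(1-\varepsilon)/\varepsilon$ on the extended side. On the localized side it gives $cg^{1/2+\kappa}\le\varepsilon/(1-\varepsilon)$. Taking logarithms proves (25). ∎

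Thus $\nu=1$ on both sides. The exponent $1/2$ is excluded directly: at sizes with $\ln L\asymp(1-\alpha)^{-1/2}$ we have $g\to1$, and $D_2$ is still bounded away from 1. The transition is nevertheless asymmetric. Since $\kappa$ is arbitrary, the amplitude of the divergence is $(1+o(1))\ln(1/\varepsilon)$ on the localized side as $\varepsilon\to0$, and half of this on the extended side.

In summary, the critical region of the PRBM model has width of order $1/\ln L$ on both sides of $\alpha=1$, at every bandwidth including $b=1$. Inside it, the single variable $L^{2(1-\alpha)}$ controls the correlation dimension through (2), so the exponents do not conflict with one-parameter scaling. These results are asymptotic, with corrections that our proof bounds only by powers of $1/\ln L$. They locate the size at which $D_2$ first comes close to 0 or 1, and make no claim for $|\alpha-1|\ln L\to\infty$. Whether $D_2$ converges to a scaling function of $g$ is left open.
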